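# On quantum creation of toroidal and hyperbolic universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the creation of a compact universe from nothing by a regular real instanton, with no assumption of symmetry and with negative quantum energy taken into account. We assume that the quantum energy density on the nucleation surface is at least $-\mathcal N/r^4$, where $r$ is the local geometric scale of that surface, that the curvature varies on the same scale, and that $r\gg\sqrt{\mathcal N}$ in Planck units. We show that local curvature corrections, such as the trace anomaly, cannot produce a toroidal universe of any size or shape. With Casimir energy included, a toroidal or other aspherical universe must have a noncontractible loop shorter than a universal multiple of $(\mathcal N/\rho_v)^{1/4}$, where $\rho_v$ is the vacuum energy density. This scaling is attained by the Zeldovich–Starobinsky turning point. A universe with a hyperbolic piece cannot be created at all. These results take the no-go argument of Guth and Vilenkin beyond isotropic toroidal instantons. They leave open tori at the Casimir length and complex saddle points.

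## 1 Introduction

Quantum cosmology offers a picture in which a compact universe nucleates from a state with no classical spacetime [1, 2]. For a spherical universe the process is described by a smooth instanton of small curvature. It is natural to ask which other topologies can arise in this way. Zeldovich and Starobinsky (ZS) [3] studied a flat torus, including its Casimir energy. Coule and Martin [4] and Linde [5] argued that compact flat and hyperbolic universes can be created more easily than spherical ones.

Guth and Vilenkin (GV) [6] re-examined the torus and found that its instantons are singular. They concluded that semiclassical gravity does not describe its creation from nothing. Their argument concerns homogeneous, isotropic instantons, with the trace anomaly omitted. A less symmetric instanton need not end by shrinking a whole 3-torus to a point, so the argument does not apply to it. Hyperbolic universes are not treated.

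For classical matter the general problem is understood. Real instantons were analyzed by Gibbons and Hartle [7]. Positive energy forces the nucleation surface to have positive scalar curvature, which excludes both toroidal and hyperbolic topology [8, 9]. The same obstruction has been applied to maximal slices [10] and to the onset of inflation [11]. It fails when the energy density can be negative, as it does in the ZS model. Recent work on Casimir turning points [12] and on complex toroidal saddles [13] uses homogeneous backgrounds.

In this paper we obtain topological restrictions that allow negative quantum energy and require no symmetry. The instanton may have any topology. There are two difficulties. First, quantum corrections can exceed $\rho_v$ where the curvature is large, even if they are small compared with the curvature itself. Second, where space is wrapped on a short circle, Casimir energy can dominate everything else, over an arbitrarily large volume. The known integral bounds on negative scalar curvature for hyperbolic manifolds [14] therefore give no contradiction. We handle the first difficulty with a Hardy inequality and a deformation of the metric. We handle the second by cutting out the wrapped regions and closing the cuts with thin solid tori.

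Section 2 sets out the assumptions and states the results. Section 3 treats a universe with vacuum energy and local curvature corrections. Casimir energy is added in Section 4, and Section 5 contains our conclusions.

## 2 Quantum creation of a compact universe

### 2.1 The nucleation surface

We use units with $8\pi G=\hbar=1$. A real instanton is a smooth closed Riemannian 4-manifold $M$ with a reflection symmetry. The universe nucleates on the fixed surface $\Sigma$, which we take to be connected and orientable. Its metric will be called $g$. The Hamiltonian constraint is

$$R=2\rho+K_{ij}K^{ij}-K^2 , \tag{1}$$

where $R$ is the scalar curvature of $g$, $K_{ij}$ is the extrinsic curvature, and $\rho$ includes all quantum and higher-derivative corrections. At nucleation $K_{ij}=0$. We shall use only $R\ge2\rho$, which holds on any slice with $K=0$.

A closed orientable 3-manifold is a connected sum of prime manifolds, which can be cut further along tori into geometric pieces. It admits a metric with $R>0$ exactly when all the summands are spherical space forms or $S^2\times S^1$ [9, 15]. Its fundamental group is then virtually free, meaning that it has a free subgroup of finite index. The remaining prime manifolds are aspherical, that is, their universal covers are contractible. The 3-torus and compact hyperbolic spaces are examples. The systole $\operatorname{sys}\Sigma$ is the length of the shortest noncontractible loop.

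For a cubic torus of side $a$, the model of Refs. [3, 6] has

$$\rho=\rho_v-\gamma/a^4,\qquad a_{\min}=(\gamma/\rho_v)^{1/4}, \tag{2}$$

where $\gamma>0$ is of the order of the number of fields. The constraint is satisfied at $a=a_{\min}$.

### 2.2 The semiclassical regime

Let $\kappa(x)$ be the largest absolute value of a sectional curvature of $\Sigma$ at $x$. Define the curvature radius and the local scale by

$$r_c(x)=\sup\{s:\kappa\le s^{-2}\text{ on }B(x,s)\},\qquad r(x)=\min\{r_c(x),\operatorname{inj}(x)\}, \tag{3}$$

where $\operatorname{inj}$ is the injectivity radius. We replace Eq. (2) by three inequalities, assumed everywhere on $\Sigma$:

$$\rho\ge\rho_v-\mathcal N/r^4, \tag{4}$$

$$|\nabla{\rm Rm}|\le A/r^3,\qquad|\nabla^2{\rm Rm}|\le A/r^4, \tag{5}$$

$$\mathcal N/r^2\le\epsilon . \tag{6}$$

Here $\rho_v\ge0$, $\mathcal N>0$ and $A>0$ are constants. Condition (4) allows negative energy of the size given by dimensional analysis, and any amount of positive energy. Condition (5) says that the curvature varies on the scale $r$. Condition (6), with $\epsilon$ small, says that this scale is well above the length at which semiclassical gravity fails. The model (2) has $r=a/2$ and $\mathcal N=\gamma/16$.

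These conditions are the hypotheses of our theorem, but it is useful to see how they arise. Suppose that each $x\in\Sigma$ is the center of a ball $\mathcal B\subset M$ of radius $s=r(x)/A_0$ on which the four-geometry is regular at that scale. By this we mean that, in units of $s$, the injectivity radius is bounded below and the curvature and its first several derivatives are bounded above. Since $\Sigma$ is totally geodesic, Eq. (5) follows from the Gauss equation.

Now take a massless minimally coupled scalar in the Euclidean vacuum of $M$. Its two-point function has the Markov decomposition [16]

$$\langle\nabla\phi(y)\nabla\phi(y')\rangle=\nabla\nabla'G_{\mathcal B}(y,y')+\sum_i\nabla e_i(y)\nabla e_i(y'). \tag{7}$$

Here $G_{\mathcal B}$ is the Dirichlet Green function of the ball. The $e_i$ are harmonic in $\mathcal B$ and orthonormal in the norm $\|e\|^2=\int_M|\nabla e|^2$. The interior estimate for harmonic functions gives

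$$\sum_i|\nabla e_i(x)|^2\le4\sup_{\|e\|=1}|\nabla e(x)|^2\le\frac{\rm const}{s^4}, \tag{8}$$

where the supremum is over functions harmonic in $\mathcal B$. This holds whatever $M$ looks like outside the ball.

Renormalization affects only the first term of Eq. (7), which depends only on the metric in $\mathcal B$. By scaling, its contribution to the stress tensor is also $O(s^{-4})$, up to the usual logarithm of the renormalization scale. For $N$ such fields, Eq. (4) therefore holds with $\mathcal N$ proportional to $N$ and to the largest value of this logarithm. Local terms with four derivatives obey the same bound. For other quantum fields we take Eq. (4) as an assumption.

### 2.3 Restrictions on the topology

**Theorem.** *There is a universal constant $C_0$, and for every $A$ a number $\epsilon(A)>0$, with the following properties. Let $(\Sigma,g)$ be a closed connected orientable 3-manifold satisfying $R\ge2\rho$ and Eqs. (4)–(6) with $\epsilon\le\epsilon(A)$.*

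*(I) If $\rho_v>0$ and Eqs. (4)–(6) hold with $r_c$ in place of $r$, then $\Sigma$ admits a metric of positive scalar curvature. In particular, it is not a torus.*

*(II) If $\rho_v>0$ and $\Sigma$ is a torus, or has any aspherical summand, then*

$$\operatorname{sys}\Sigma\le C_0(\mathcal N/\rho_v)^{1/4}. \tag{9}$$

*(III) For any $\rho_v\ge0$, the geometric decomposition of $\Sigma$ contains no hyperbolic piece.*

Part (I) concerns the case in which Casimir energy is left out but local curvature corrections are kept. Parts (II) and (III) include both effects.

Below, $C$ and $c$ are positive universal constants, and $C_A$ may depend on $A$. Their values can change from line to line.

## 3 A vacuum-energy-dominated universe

We first prove (I). A flat metric contradicts its hypotheses, so we may assume that $g$ is not flat. The estimates will be arranged so that they can be reused in Section 4.

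### 3.1 The conformal energy

On a compact 3-manifold, possibly with boundary, define

$$Q_g(f)=\int(8|\nabla f|^2+Rf^2)\,dv+2\oint Hf^2\,dA, \tag{10}$$

where $H$ is the trace of the second fundamental form for the outward normal. This form is conformally covariant: $Q_{u^4g}(f)=Q_g(uf)$. If it is positive definite on a closed manifold, its lowest eigenfunction $u>0$ gives a metric $u^4g$ with $R>0$. It is thus enough to make $Q$ positive for some metric, which need not satisfy any field equation.

We shall measure the curvature by the length

$$\sigma(x)=\min\Big\{\sigma_{\max},\ \min_y\big[\kappa(y)^{-1/2}+10\,d(x,y)\big]\Big\}. \tag{11}$$

In this section $\sigma_{\max}=\infty$, but we keep track of it for later use. Since $r_c(x)=\min_y\max\{\kappa(y)^{-1/2},d(x,y)\}$, we have

$$|\nabla\sigma|\le10,\qquad\kappa\le\sigma^{-2},\qquad\min\{r_c,\sigma_{\max}\}\le\sigma\le11r_c . \tag{12}$$

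Let $Z$ be the closed set on which $\kappa=\sigma^{-2}$.

Under a two-sided curvature bound, Lipschitz functions can be mollified with control of the Hessian, regardless of the injectivity radius [17]. Using a partition of unity on balls of radius $\sigma/1000$, with bounded overlap, we obtain a smooth function $\hat\sigma$ with

$$\sigma\le\hat\sigma\le2\sigma,\qquad|\nabla\hat\sigma|\le C,\qquad|\nabla^2\hat\sigma|\le C/\sigma . \tag{13}$$

The metric $\tilde g=\hat\sigma^{-2}g$ has sectional curvatures bounded by $C$, and $\log\sigma$ is 20-Lipschitz in it. Tildes will refer to this metric.

Buser's Poincaré inequality [18] and Bishop–Gromov volume comparison give, for $0<b\le D\le11$,

$$\int_{\tilde B(y,D)}f^2\,d\tilde v\le C(b)\left[\int_{\tilde B(y,D)}|\nabla f|^2_{\tilde g}\,d\tilde v+\int_{\tilde B(y,b)}f^2\,d\tilde v\right]. \tag{14}$$

Finally, the hypotheses of (I) and Eq. (12) imply

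$$R\ge2\rho_v-B\mathcal N\sigma^{-4},\qquad|\nabla^j{\rm Rm}|\le C_A\sigma^{-2-j}\ \ (j\le2),\qquad\mathcal N\sigma^{-2}\le\epsilon, \tag{15}$$

with a universal constant $B$. These are the only consequences of the hypotheses that we shall use.

### 3.2 Regions of small curvature

Far from $Z$, the negative energy can be absorbed by the gradient term in $Q$. To see this, take a point $x$ with $\sigma(x)<\sigma_{\max}$, and let $y$ attain the minimum in Eq. (11). The Lipschitz bound implies that $y\in Z$, and that $\sigma=\sigma(y)+10s$ at distance $s$ along a minimizing geodesic from $y$ to $x$. Hence $\kappa\le(10s)^{-2}$ on this geodesic.

Let $d=d(x,y)$. The second variation formula, with test fields proportional to $s/d$, gives

$$\Delta d\le\frac2d+2\int_0^d\kappa\,\frac{s^2}{d^2}\,ds\le\frac{2.02}{d}$$

in the barrier sense. If $d\le\sigma(y)$, the geodesic has $\tilde g$-length at most $(\ln11)/10<1/2$. So when $\tilde d(x,Z)>1/2$ we have $d>\sigma(y)$, and therefore $\sigma(x)/d<11$. The function $[\sigma(y)+10\,d(\cdot,y)]^{-2}$ touches $\sigma^{-2}$ from below at $x$, and we find

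$$\Delta(\sigma^{-2})\ge\sigma^{-4}\left(600-40.4\,\sigma/d\right)\ge100\,\sigma^{-4}. \tag{16}$$

This holds in the barrier sense, and hence distributionally, wherever $\sigma<\sigma_{\max}$ and $\tilde d(x,Z)>1/2$.

Multiply Eq. (16) by $u^2$, with $u$ supported in this region, and integrate by parts. Since $|\nabla\sigma^{-2}|\le20\sigma^{-3}$, the result is

$$\|\sigma^{-2}u\|_{L^2}\le0.4\,\|\sigma^{-1}\nabla u\|_{L^2}.$$

Let $E=Z\cup\{\sigma=\sigma_{\max}\}$. We take $u=\chi f$, where $\chi$ rises linearly from 0 to 1 as $\tilde d(x,E)$ goes from 1 to 2. Then $|\nabla\chi|\le1/\sigma$. Also, $\sigma\ge c\,\sigma_{\max}$ within $\tilde g$-distance 2 of $\{\sigma=\sigma_{\max}\}$. We obtain the Hardy inequality

$$\int\frac{f^2}{\sigma^4}\le\int\frac{|\nabla f|^2}{\sigma^2}+4\int_Y\frac{f^2}{\sigma^4}+\frac{C}{\sigma_{\max}^4}\int f^2, \tag{17}$$

where $Y=\{x:\tilde d(x,Z)\le2\}$.

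### 3.3 Regions of large curvature

Near $Z$ we can gain scalar curvature by deforming the metric along its Ricci tensor. This is a localized, quantitative form of an argument due to Bourguignon (see Ref. [19]).

Let $S_{ij}$ be the traceless Ricci tensor. Choose a cutoff $0\le\psi\le1$, supported in $Y$, with $\psi=1$ where $\tilde d(x,Z)\le1$ and $|\nabla^j\psi|\le C\sigma^{-j}$ for $j\le2$. Set

$$g_t=g+tk,\qquad k_{ij}=-\psi\hat\sigma^2S_{ij}.$$

By Eq. (15), $|\nabla^jk|\le C_A\sigma^{-j}$ for $j\le2$. Since $k$ is traceless, the volume element changes only at order $t^2$, and

$$R(g_t)=R+t\,\nabla^i\nabla^jk_{ij}+t\,\psi\hat\sigma^2|S|^2+O(C_At^2\sigma^{-2}),$$

with the error supported in $Y$. In $Q_{g_t}$ we integrate the divergence by parts and use

$$2t\,|f|\,|\nabla f|\,|\nabla k|\le|\nabla f|^2+t^2|\nabla k|^2f^2 .$$

For sufficiently small $t>0$, depending only on $A$, this gives

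$$Q_{g_t}(f)\ge\int\left[6|\nabla f|^2+Rf^2+t\,\psi\hat\sigma^2|S|^2f^2\right]-C_At^2\int_Y\frac{f^2}{\sigma^2}. \tag{18}$$

Write $R_+=\max(R,0)$ and define

$$P(f)=\int\left[|\nabla f|^2+\left(R_++\psi\hat\sigma^2|S|^2\right)f^2\right]. \tag{19}$$

We claim that

$$\int_Y\frac{f^2}{\sigma^2}\le C_A\,P(f). \tag{20}$$

In three dimensions the sectional curvature of a plane with unit normal $n$ is $R/6-S(n,n)$. At $y\in Z$ we therefore have $|R|/6+|S|\ge\sigma^{-2}$. If $B\epsilon\le1$, Eq. (15) gives $R\ge-\sigma^{-2}$, so $R_+/6+|S|\ge\frac56\sigma^{-2}$ at $y$. By the derivative bound, the coefficient of $f^2$ in Eq. (19) is then at least $c\,\sigma^{-2}$ on a ball $\tilde B(y,1/C_A)$.

Now apply Eq. (14), with $D=3$, at the points of a maximal 1-separated subset of $Z$. The balls cover $Y$ with bounded overlap. When written in the metric $\tilde g$, both $\sigma^{-2}f^2dv$ and $|\nabla f|^2dv$ carry a weight comparable to $\sigma$, which varies by a bounded factor on each ball. Summing with this weight proves Eq. (20).

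The first inequality in Eq. (15) implies $R\ge\frac12R_++\rho_v-B\mathcal N\sigma^{-4}$. We substitute this in Eq. (18) and use Eqs. (17) and (20), together with $\mathcal N\sigma^{-2}\le\epsilon$. For $t\le1/2$ the result is

$$Q_{g_t}(f)\ge\left[t-C_A(t^2+\epsilon)\right]P(f)+\left[\rho_v-\frac{CB\mathcal N}{\sigma_{\max}^4}\right]\int f^2 . \tag{21}$$

We choose first $t$, and then $\epsilon$, so that the first bracket is at least $t/2$.

With $\sigma_{\max}=\infty$ the set $Z$ is nonempty, since it contains the maximum of $\kappa$. If $P(f)=0$, then $f$ is constant and vanishes on $Y$. Thus $Q_{g_t}$ is positive definite, and (I) is proved.

## 4 Tunneling with Casimir energy

When Casimir energy is included, Eq. (15) fails where $r\ll\sigma$. We shall remove these regions and apply the preceding estimates to what remains.

For (III) we may set $\rho_v=0$, take $\sigma_{\max}=\infty$, and assume that $g$ is not flat. For (II) we take

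$$\sigma_{\max}=L\,(\mathcal N/\rho_v)^{1/4}, \tag{22}$$

with a universal $L>1$ to be fixed below. If $\sigma_{\max}\le\min r$, Eq. (4) gives $R>0$, and $\Sigma$ has no aspherical summand. We may therefore assume $\sigma_{\max}>\min r$. In both cases $\sigma\ge\min r$, so $\mathcal N\sigma^{-2}\le\epsilon$.

### 4.1 Removing the wrapped regions

Let $\delta>0$ be small, and let $W$ be the set of points at which $\tilde B(x,1)$ has $\tilde g$-volume at most $\delta$. The number $\delta$ will be a universal constant. Until it is fixed, $C$ and $c$ do not depend on it.

We need a surface of bounded curvature enclosing $W$. This is the chopping construction of Cheeger and Gromov [17]. We recall the argument because we also need a collar.

By Ref. [20], there is a metric $g'$ uniformly close to $\tilde g$, whose connection differs from that of $\tilde g$ by a bounded tensor, and whose curvature has bounded derivatives of every order. Mollifying $\min\{\tilde d(x,W),1\}-1/2$ gives a function $F$ with bounded $g'$-derivatives. It satisfies $F\le-1/4$ on $W$ and $F\ge1/4$ where $\tilde d(x,W)\ge1$.

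Cover $\Sigma$ by balls of a small fixed radius, each with a bump function equal to 1 on it. Divide them into a bounded number of families, with disjoint supports within each family. At step $j$, add to $F$ the bump functions of the $j$th family, with coefficients of size at most $\eta_j$. Choose the coefficients so that $|F|+|\nabla F|\ge c_j$ on the corresponding balls.

This is possible with $c_j>0$ depending only on $\eta_j$. Otherwise, lifting by the exponential map and taking a limit would give a smooth function on a Euclidean ball with an interval of critical values, contrary to Sard's theorem. Taking $\eta_1$ small and $\eta_{j+1}\ll\min(c_j,\eta_j)$ preserves the earlier steps. At the end, $|\nabla F|\ge c$ wherever $F=0$.

Define the thick and thin parts by

$$\Omega=\{F\ge0\},\qquad\Theta=\{F\le0\}.$$

Either may be empty or disconnected. Their common boundary has bounded second fundamental form in $\tilde g$, and hence $|H|\le C/\sigma$ in $g$. The gradient flow of $F$ gives it a two-sided collar of $\tilde g$-width $c$, with bounded distortion.

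Every point of $\Theta$ is within $\tilde g$-distance 1 of $W$. Volume comparison and the collar then give, for $x\in\Theta$,

$$\widetilde{\rm vol}\,\tilde B(x,2)\le C\delta,\qquad\widetilde{\rm area}\left(\partial\Omega\cap\tilde B(x,1)\right)\le C\delta . \tag{23}$$

On $\Omega$, the unit balls have volume greater than $\delta$. The injectivity radius estimate of Ref. [21] and Eq. (12) give $r\ge c\,\delta\sigma$ there. Thus Eq. (15) holds on $\Omega$, with $B$ and $C_A$ now depending on $\delta$.

A closed manifold with bounded curvature and sufficiently small unit balls has zero Euler characteristic [22]. By Eq. (23), every component of $\partial\Omega$ is therefore a torus. By uniformization, its induced $\tilde g$-metric can be written as $e^{2w}h_0$, with $h_0$ flat. We normalize $h_0$ so that a shortest closed geodesic has length $2\pi$, and call the curves parallel to it meridians. We claim that

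$$m\equiv\max e^{2w}\le C\delta . \tag{24}$$

The Gauss curvature is bounded, so $|\Delta_0w|\le Cm$. Consider the $h_0$-disc of radius $b=\min(1,m^{-1/2})$ about a maximum of $w$. It is embedded, and it lies in a unit $\tilde g$-ball. The mean value inequality shows that the average of $w$ on the disc is at least $\max w-Cmb^2\ge\max w-C$. By Jensen's inequality, its $\tilde g$-area is at least $c\,mb^2=c\min(m,1)$. For small $\delta$, Eq. (23) gives Eq. (24).

### 4.2 Closing the boundary

Let $V_n$ be a flat solid torus of radius $n$, with cone angle $2\pi/n$ along its core. Its circumference is $2\pi$ and its boundary has mean curvature $1/n$. Its length and twist can be chosen to match $h_0$, with the meridians bounding its cross sections. We shall use only $n=1$, which is smooth, and $n=7$, which is an orbifold.

Attach one such solid torus to each component of $\partial\Omega$, choosing the orders independently. Call the result $\hat\Omega$. We shall show that *every component of $\hat\Omega$ admits a metric of positive scalar curvature.*

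Give $V_n$ the metric $U^4g_{\rm flat}$, where $U$ is smooth and positive, with $U^2=\hat\sigma e^w$ on the boundary. The induced metric then agrees with that from $g$. Conformal covariance and Eq. (24) give

$$Q_{V_n}(f)=8\int|\nabla(Uf)|^2_{\rm flat}\,dv_{\rm flat}+\frac2n\oint\frac{f^2}{U^2}\,dA\ \ge\ \frac{c}{\sqrt\delta}\oint\frac{f^2}{\sigma}\,dA . \tag{25}$$

For small $\delta$, this exceeds the absolute value of the boundary term in $Q_\Omega$ by at least $\oint f^2/\sigma$. We now fix $\delta$ small enough for this and for the other universal smallness requirements in this section.

The estimates of Section 3 carry over to $\Omega$ with three changes.

1. We add $\partial\Omega$ to $E$, and let $Y$ be the set of points of $\Omega$ within $\tilde g$-distance 2 of $Z\cup\partial\Omega$. Equation (17) then holds on $\Omega$, since $\chi$ vanishes near the boundary.
2. We multiply $\psi$ by a cutoff that vanishes within $\tilde g$-distance 1 of $\partial\Omega$ and equals 1 beyond distance 2. The deformation then leaves the boundary unchanged, and Eq. (18) holds for the interior part of $Q_\Omega$.
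3. We add $\oint f^2/\sigma$ to $P(f)$.

Only Eq. (20) needs a further argument. Points of $Y$ farther than 10 from $\partial\Omega$ are treated as before. For the others, integration across the collar bounds the local $L^2$ norm of $f$ in the collar by its gradient and its boundary norm. Extend $f$ to $\Sigma$ by reflection in the collar, followed by a cutoff. The local $H^1$ norm of the extension in $\Theta$ is bounded by the same quantities.

We can now apply Eq. (14), with $D=11$, at a maximal 1-separated subset of $\partial\Omega$, taking the small balls inside the collar. The boundary measure $f^2dA/\sigma$ also carries a weight comparable to $\sigma$ in the metric $\tilde g$. Summing proves Eq. (20).

Consequently Eq. (21) holds for $Q_\Omega+\sum Q_{V_n}$, with its right side evaluated on $\Omega$. In case (II) we fix $L$ so that the second bracket is at least $\rho_v/2$. In case (III) that bracket vanishes, but each component of $\Omega$ has a boundary or meets $Z$, so $P$ is positive definite. The gradient term in Eq. (25) controls $f$ inside the solid tori. The total form is therefore positive definite, and by compactness it is bounded below by a multiple of the squared $H^1$ norm.

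The glued metric has a corner along $\partial\Omega$. Miao's construction [23] gives smooth metrics converging uniformly to it. Their scalar curvatures differ from the original one only in a shrinking collar. There they are the sum of a bounded term and $2(H_\Omega+H_V)$ times an approximate delta function. By the trace inequality, their forms $Q$ converge on $H^1$ to $Q_\Omega+\sum Q_{V_n}$, and are eventually positive definite. The lowest eigenfunction gives the required metric on $\hat\Omega$.

### 4.3 Toroidal universes

We now prove (II), with $C_0=2L$. Let $\Sigma_1$ be an aspherical summand of $\Sigma$, and let $p:\Sigma\to\Sigma_1$ be the degree-one map that collapses the other summands. Suppose that $\operatorname{sys}\Sigma>2\sigma_{\max}$. Then every loop of $\tilde g$-length at most 1 is contractible. By Eq. (24), this includes the meridians.

Fill both $\Omega$ and $\Theta$ with the same solid tori $V_1$, obtaining closed manifolds $\hat\Omega$ and $\hat\Theta$. The map $p$ extends over these solid tori, because the meridians are contractible and $\pi_2(\Sigma_1)=0$. The solid tori occur with opposite orientations, so

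$$1=\deg(\hat\Omega\to\Sigma_1)+\deg(\hat\Theta\to\Sigma_1). \tag{26}$$

Each component of $\hat\Omega$ has a virtually free fundamental group. Its map to $\Sigma_1$ factors through the classifying space of that group, whose rational $H_3$ vanishes. The first degree is therefore zero. We shall show that the second is also zero, by giving $\hat\Theta$ a metric with very small balls.

On a boundary torus write $h_0=d\theta^2+dz^2$, with the meridians at constant $z$. Let $\bar w(z)$ be the average of $w$ over a meridian. On functions with zero $\theta$-average, the Laplacian of the cylinder has an integrable Green function. Since $|\Delta_0w|\le C\delta$, it follows that $|w-\bar w|\le C\delta\le1$.

We can thus extend $\tilde g$ continuously from $\Theta$ over each $V_1$, by a metric uniformly equivalent to $e^{2\bar w(z)}g_{\rm flat}$. This extension has three properties.

- Each meridian disc has diameter at most $C\sqrt\delta$.
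- The volume over any set of values of $z$ is at most $C\sqrt\delta$ times the corresponding boundary area.
- A path in $V_1$ with endpoints on the boundary is homotopic, with fixed endpoints, to a boundary path at most $C$ times as long.

For the last property, lift the path to the solid cylinder. Move along $z$ to the point of its $z$-range where $\bar w$ is smallest, turn through the shorter angle there, and continue along $z$ to the endpoint.

Choose a small universal $\tau>0$, and then $\delta\ll\tau^3$. The three properties and Eq. (23) show that every ball of radius $\tau$ in $\hat\Theta$ has volume at most $C\delta$. They also show that every loop of length at most $4\tau$ is homotopic to a loop in $\Theta$ of $\tilde g$-length at most 1. Such a loop has contractible image in $\Sigma_1$. These statements survive a small smoothing of the metric.

We now use a theorem of L. Guth [24]. If all balls of radius $\tau$ in a closed Riemannian 3-manifold have volume less than $c\tau^3$, the manifold has a continuous map to a 2-dimensional complex with fibers of diameter at most $\tau$. Hence $\hat\Theta$ has an open cover of multiplicity at most three by connected sets of diameter less than $3\tau/2$.

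Every loop in one of these sets is a product of loops of length less than $4\tau$, so its image in $\Sigma_1$ is contractible. As $\Sigma_1$ is aspherical, the map $\hat\Theta\to\Sigma_1$ factors up to homotopy through the 2-dimensional nerve of the cover [25]. Its degree is zero. This contradicts Eq. (26) and proves (II).

### 4.4 Hyperbolic universes

We turn to (III). For a compact orientable 3-manifold whose boundary is empty or consists of tori, the simplicial volume is proportional to the total volume of its hyperbolic pieces. It is subadditive under gluing along tori, whether or not they are incompressible [15, 26]. It is therefore enough to show that neither $\Theta$ nor $\Omega$ has a hyperbolic piece.

For $\Theta$, modify $g'$ in the collar so that it is a product near the boundary, and take the double. This closed manifold has bounded curvature, and its unit balls have volume at most $C\delta$. Gromov's isolation theorem [27] states that such a manifold has zero simplicial volume if $\delta$ is small enough. A hyperbolic piece of $\Theta$ would also be a hyperbolic piece of the double, so there is none.

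Suppose now that a prime summand $\Omega_1$ of a component of $\Omega$ contains a hyperbolic piece $X$. Then $\Omega_1$ is irreducible and has incompressible boundary. In constructing $\hat\Omega$, use $n=7$ on all incompressible boundary tori. Use $n=1$ on the others, which belong to solid-torus summands.

The orbifold $\hat\Omega$ has no bad 2-suborbifold. Indeed, all its cone orders are equal, so the only possibility would be a sphere meeting the singular cores once. That would give a compressing disc for one of the incompressible tori. A compact connected orientable 3-orbifold without bad 2-suborbifolds is finitely covered by a manifold [28].

By Section 4.2, the covering manifold admits $R>0$. The orbifold fundamental group of each component of $\hat\Omega$ is therefore virtually free. The same is true of the free factor $\pi_1^{\rm orb}(\hat\Omega_1)$, where $\hat\Omega_1$ is the filling of $\Omega_1$.

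Place $X$ in the interior of $\Omega_1$. If a boundary torus of $X$ is not $\pi_1$-injective in the exterior of $X$ in $\hat\Omega_1$, the orbifold loop theorem [29] gives a compressing disc in that exterior with at most one cone point. A disc without a cone point could be pushed into $\Omega_1$, where the torus is incompressible. The disc therefore has one cone point of order 7.

Add a neighborhood of this disc to $X$, and repeat as long as possible. The resulting suborbifold has two kinds of boundary: tori that are $\pi_1$-injective in its exterior, and spheres with two cone points of order 7. Its fundamental group is that of an orbifold $\hat X$, obtained from $X$ by fillings of order 7 on some of the cusps.

By Shimizu's lemma, the cusps of $X$ have neighborhoods with disjoint interiors on whose boundaries every essential curve has length at least 1. The curves killed by the fillings thus have length at least $7>2\pi$. The Gromov–Thurston construction [30] gives $\hat X$ a complete negatively curved metric, with the unfilled cusps unchanged. That construction is rotationally symmetric, so it applies to the orbifold solid tori through their sevenfold covers.

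The remaining torus groups and the groups $\mathbb Z_7$ inject into $\pi_1^{\rm orb}(\hat X)$. They also inject on the exterior side: the torus groups by construction, and the groups $\mathbb Z_7$ because $\hat\Omega_1$ has a manifold cover. By van Kampen's theorem, $\pi_1^{\rm orb}(\hat X)$ is a subgroup of $\pi_1^{\rm orb}(\hat\Omega_1)$, and must be virtually free.

If $\hat X$ has a cusp, however, its group contains $\mathbb Z^2$. If it has none, its group acts properly and cocompactly on $\mathbb R^3$. Neither is possible for a virtually free group. This proves (III).

### 4.5 The remaining cases

The scaling in Eq. (9) cannot be improved under our hypotheses. The ZS turning point satisfies Eqs. (4)–(6) when $\rho_v$ is small, and it has

$$\operatorname{sys}\Sigma=a_{\min}=2(\mathcal N/\rho_v)^{1/4}.$$

The theorem therefore does not exclude tori with a cycle of this size. GV showed that the isotropic instanton is singular in this case. We make no claim about less symmetric ones. Casimir energy is known to support other geometries with small toroidal factors [31].

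Part (III) also has a Lorentzian consequence. On an arbitrary slice, Eq. (1) gives $R\ge2\rho-\frac23K^2$. If $K^2\le3\rho_v$ everywhere, the hypotheses of (III) hold with $\rho$ replaced by $\rho-K^2/3$ and $\rho_v$ by zero. Thus, on every slice satisfying Eqs. (4)–(6), a universe with a hyperbolic piece has a point where $|K|>\sqrt{3\rho_v}$. Somewhere it expands or contracts faster than flat de Sitter space, and in particular it cannot bounce through a maximal slice.

## 5 Conclusions

The analysis of Ref. [6] excludes isotropic instantons for a toroidal universe. We have obtained restrictions that hold for real instantons of arbitrary shape and topology, with the Casimir formula replaced by an inequality.

If only vacuum energy and local curvature corrections are present, the conclusion of GV holds without any symmetry. It extends to every topology that does not admit positive scalar curvature, and restoring the trace anomaly does not change it. With Casimir energy, it holds for every torus, and every other aspherical space, whose noncontractible loops are all long compared with $(\mathcal N/\rho_v)^{1/4}$.

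For hyperbolic topology there is no exception at the Casimir length. Large negative energy is available only where space is wrapped on a short circle, and the same short circle allows that region to be replaced by a positively curved cap. The creation of compact hyperbolic universes proposed in Refs. [4, 5] therefore has no regular real instanton in the regime considered here.

The results have definite limits. We have not computed $C_0$ or $\epsilon(A)$. Conditions (4)–(6) are assumptions, and we derived the first two only for free minimally coupled scalars on instantons that are regular near $\Sigma$ on the scale of $\Sigma$ itself. An instanton with much finer structure there, such as a very short Euclidean time circle, need not satisfy them. Complex saddle points are also outside the argument. Within these limits, a universe created from nothing has no hyperbolic piece, and it can be toroidal only if one of its cycles is at or below the Casimir scale.
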